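\documentclass[12pt,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\title[Geometric progressions and gaps at most two]{Geometric progressions in
sets whose gaps are eventually at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

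\begin{abstract}
Beiglb\"ock, Bergelson, Hindman and Strauss asked whether every set of positive
integers with bounded gaps contains long geometric progressions. We settle the
first asymptotic case of this question: a set whose gaps are eventually at most
two contains infinitely many three-term geometric progressions with rational
ratio, and their first terms have positive lower density. Moreover, there is an
absolute constant $c>0$ such that, for every set $A$ without such a progression,
the integers $n$ with $n\notin A$ and $n+1\notin A$ have lower density at
least~$c$. The general question remains open.
\end{abstract}

\maketitle

Let $\N=\{1,2,\dots\}$ and let $A=\{a_1<a_2<\cdots\}$ be an infinite subset of
$\N$. The differences $a_{n+1}-a_n$ are the gaps of $A$, and $A$ is called
syndetic if they are bounded. Throughout this paper, a \emph{geometric triple}
of ratio $r$ is a set $\{a,ar,ar^2\}\subseteq\N$, where $r>1$ is a rational
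number. For instance, $\{4,6,9\}$ is a geometric triple. The lower and upper
densities of $A$ are
\[
\underline{d}(A)=\liminf_{N\to+\infty}\frac{\#(A\cap[1,N])}{N}
\quad\text{and}\quad
\overline{d}(A)=\limsup_{N\to+\infty}\frac{\#(A\cap[1,N])}{N}.
\]

In 1953, Roth \cite{Roth} proved that positive upper density forces a three-term
arithmetic progression. There is no analogue for geometric progressions, since
the squarefree integers have density $6/\pi^2$ and contain no geometric triple.
A denser example was given by Rankin \cite{Rankin}. Both sets have unbounded
gaps, and in 2006 Beiglb\"ock, Bergelson, Hindman and Strauss \cite{BBHS} raised
the following problem.

\begin{question}\label{Q1}
Does every syndetic set contain arbitrarily long geometric progressions?
\end{question}

This question has been studied both for integer ratios \cite{Patil} and for
rational ratios \cite{He,McNew}, and both versions are open for progressions of
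length three. In 2019, Glasscock, Koutsogiannis and Richter \cite{GKR} gave a
positive answer for the return times of a residual set of points in any minimal
system. In the opposite direction, He \cite{He} and McNew \cite{McNew}
constructed progression-free sets whose gaps grow slowly. Recently, Richter and
Ter\"av\"ainen \cite{RT} found arbitrarily long geometric progressions in the
shifted primes.

Two results on sets with gaps at most two are closest to ours. Patil
\cite{Patil} proved that such a set contains infinitely many pairs
$\{x,xy^2\}$, that is, the two ends of a geometric triple. He \cite{He} reports
an exhaustive computer search showing that a set which meets every pair of
consecutive integers in $[1,640]$ contains a geometric triple. This search
produces one triple among the small integers, and it does not apply once a few
larger gaps are allowed at the beginning of the set. On the other hand, a set
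remains syndetic when finitely many of its elements are removed. The natural
parameter in Question~\ref{Q1} is therefore $\limsup_n(a_{n+1}-a_n)$. If this
parameter equals $1$, then $A$ is cofinite. To our knowledge, the next case has
not been decided.

\begin{question}\label{Q2}
Does every set with $\limsup_n(a_{n+1}-a_n)\le2$ contain a geometric triple?
\end{question}

An equivalent question is whether every set with gaps at most two contains
infinitely many geometric triples. Since $6/\pi^2>1/2$, the density of such a
set is not enough to decide it.

We give a positive answer to Question~\ref{Q2}, in a quantitative form. We do
not answer Question~\ref{Q1}: our argument does not treat gaps of size three or
progressions of length four, and the ratio that it produces is not always an
integer.

In Section 1, we describe a two-parameter family of identities which link two
geometric triples through five pairs of consecutive integers. These identities
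are the main new ingredient. The idea of building systems of pairs of
consecutive integers with prescribed multiplicative relations goes back to
Heath-Brown \cite{HB}, and the proofs in \cite{Patil} for gaps at most two also
rest on polynomial identities.

In Section 2, we let each of the two parameters run through a long geometric
progression and we apply Roth's theorem in both directions. This gives the
following alternative.

\begin{theorem*}
There exist $c>0$ and a finite set $\RR$ of ratios such that, for every
sufficiently large $N$ and every $A\subseteq\N$, at least one of the following
holds:
\begin{enumerate}
\item at least $cN$ integers $n\in[1,N]$ satisfy $n\notin A$ and $n+1\notin A$;
\item for some $r\in\RR$, the set $A\cap[1,N]$ contains at least $cN$ geometric
triples of ratio $r$.
\end{enumerate}
\end{theorem*}

Finally, in Section 3, we draw the consequences for gaps. In particular, we
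obtain the result below, whose first part answers Question~\ref{Q2}.

\begin{theorem*}
Let $A\subseteq\N$.
\begin{itemize}
\item If the gaps of $A$ are eventually at most two, then the first terms of the
geometric triples contained in $A$ form a set of positive lower density, and
these triples have infinitely many different ratios.
\item If $A$ contains no geometric triple, then
$\underline{d}(\{n: n\notin A,\ n+1\notin A\})\ge c$, where $c>0$ is an absolute
constant.
\end{itemize}
\end{theorem*}

\section{Two geometric triples and five pairs of consecutive integers}

It costs nothing to work with two sets instead of one.

\begin{definition}
Let $A,B\subseteq\N$. An integer $n\in\N$ is a \emph{hole} of $(A,B)$ if
$n\notin A$ and $n+1\notin B$. We denote by $H(A,B)$ the set of holes, and we
write $H(A)=H(A,A)$.
\end{definition}

Thus the gaps of $A$ are eventually at most two exactly when $H(A)$ is finite.

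\begin{notation}
A pair $(\lambda,m)\in\N^2$ is called \emph{admissible} if $\lambda\ge2$ and
$\lambda(\lambda+1)^2$ divides $m+\lambda+1$. For such a pair, we put
\[
s=\frac{m+\lambda+1}{\lambda(\lambda+1)^2}\in\N
\quad\text{and}\quad
t=\lambda^2s-1\in\N,
\]
and we define
\begin{align*}
x_0&=t, & x_1&=(\lambda+1)t, & x_2&=(\lambda+1)^2t,\\
y_0&=\lambda^2s, & y_1&=\lambda(\lambda+1)s, & y_2&=(\lambda+1)^2s.
\end{align*}
Then $X(\lambda,m)=\{x_0,x_1,x_2\}$ is a geometric triple of ratio $\lambda+1$,
and $Y(\lambda,m)=\{y_0,y_1,y_2\}$ is a geometric triple of ratio
$1+1/\lambda$. We also set
\[
Z(\lambda,m)=\{x_0,\ x_1,\ x_2,\ y_1-1,\ y_2-1\}.
\]
\end{notation}

The first terms of the two triples are consecutive, since $y_0=x_0+1$. The next
lemma shows that each of the four other terms has a neighbour which is
proportional to $m$, to $\lambda$ or to $1/\lambda$ when the other parameter is
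fixed.

\begin{lemma}\label{lem:identities}
If $(\lambda,m)$ is admissible, then
\[
y_2-1=\frac{m+1}{\lambda},\qquad
y_1-1=\frac{m}{\lambda+1},\qquad
x_1+1=\frac{\lambda m}{\lambda+1},\qquad
x_2+1=\lambda(m-1).
\]
These four numbers, and all the $x_i$ and $y_i$, are integers in
$[1,\lambda m]$. For fixed $\lambda$, each of them is a strictly increasing
affine function of $m$.
\end{lemma}

\begin{proof}
We have $m=\lambda(\lambda+1)^2s-\lambda-1$. Therefore
\[
m+1=\lambda\big((\lambda+1)^2s-1\big)
\quad\text{and}\quad
m=(\lambda+1)\big(\lambda(\lambda+1)s-1\big),
\]
which are the first two identities. Next,
\[
x_1+1=\lambda^2(\lambda+1)s-\lambda=\lambda(y_1-1)=\frac{\lambda m}{\lambda+1}
\]
and
\[
x_2+1=\lambda^2(\lambda+1)^2s-\lambda^2-2\lambda
=\lambda\big(\lambda(\lambda+1)^2s-\lambda-2\big)=\lambda(m-1).
\]
All the numbers considered are positive integers because $s\ge1$ and
$\lambda\ge2$. Each is at most $\max(x_2+1,y_2)$. Moreover
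$x_2+1\le\lambda m$, and $y_2\le\lambda m$ since
$y_2-1=(m+1)/\lambda\le m$. Finally, $s$ is a strictly increasing affine
function of $m$, and each of these numbers is a strictly increasing affine
function of $s$.
\end{proof}

\begin{example}
For $\lambda=2$ and $m=15$, the two triples are $\{3,9,27\}$ and $\{4,6,9\}$.
The four neighbours given by Lemma~\ref{lem:identities} are $8$, $5$, $10$ and
$28$.
\end{example}

We can now reduce the search for a geometric triple to the exclusion of four
integers.

\begin{proposition}\label{prop:local}
Let $A,B\subseteq\N$ and let $(\lambda,m)$ be admissible. Assume that
$Z(\lambda,m)$ contains no hole of $(A,B)$ and that
\[
\frac{m+1}{\lambda}\notin A,\qquad
\frac{m}{\lambda+1}\notin A,\qquad
\frac{\lambda m}{\lambda+1}\notin B,\qquad
\lambda(m-1)\notin B.
\]
Then $X(\lambda,m)\subseteq A$ or $Y(\lambda,m)\subseteq B$.
\end{proposition}

\begin{proof}
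By Lemma~\ref{lem:identities}, the integers $y_2-1$ and $y_1-1$ are not in $A$.
They are not holes, so $y_2,y_1\in B$. In the same way, $x_1+1$ and $x_2+1$ are
not in $B$ while $x_1$ and $x_2$ are not holes, so $x_1,x_2\in A$. Since $x_0$
is not a hole either, we have $x_0\in A$ or $y_0=x_0+1\in B$. The first case
completes the triple $X(\lambda,m)$ in $A$, and the second completes the triple
$Y(\lambda,m)$ in $B$.
\end{proof}

\begin{remark}
These identities have a simple geometric meaning, in the spirit of \cite{HB}.
Two rational numbers $u<v$ give rise to the numbers $(m+u)/(v-u)$ and
$(m+v)/(v-u)$, which differ by $1$. Consider the five points
\[
-1-\frac1\lambda<-1<0<1<1+\lambda .
\]
The distances from $1+\lambda$ to $1$, to $0$ and to $-1-1/\lambda$ are in
geometric progression. So are the distances from $-1-1/\lambda$ to $-1$, to $0$
and to $1+\lambda$. These segments, one of which is counted twice, give our five
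pairs. What matters for the next section is that the points $-1$, $0$ and $1$
do not depend on $\lambda$.
\end{remark}

\section{Counting holes and geometric triples}

To apply Proposition~\ref{prop:local}, we need a supply of admissible pairs in
which $\lambda$ and $m$ vary independently along geometric progressions. The
following lemma provides it.

\begin{lemma}\label{lem:grid}
Let $q\ge2$ and $\ell\ge1$ be integers. Put
\[
b=\prod_{d=1}^{\ell}(q^d-1),\qquad
\lambda_j=bq^j\quad(1\le j\le\ell),\qquad
M=\lambda_\ell\prod_{j=1}^{\ell}(\lambda_j+1)^2,
\]
and $g=M+1$. There exists a residue class $\mathcal{C}$ modulo $M$ such that
$(\lambda_j,g^km)$ is admissible for every $m\in\mathcal{C}\cap\N$, every
$1\le j\le\ell$ and every $k\ge0$.
\end{lemma}

\begin{proof}
All the integers $\lambda_j$ have the same prime divisors, namely those of $bq$.
Hence each $\lambda_j+1$ is coprime to $bq$, and in particular to
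$\lambda_\ell$. If $i<j$, a common prime divisor of $\lambda_i+1$ and
$\lambda_j+1$ divides
\[
\lambda_j-\lambda_i=bq^i(q^{j-i}-1).
\]
It then divides $bq$, because $q^{j-i}-1$ divides $b$, and this is impossible.
The integers $\lambda_\ell,(\lambda_1+1)^2,\dots,(\lambda_\ell+1)^2$ are
therefore pairwise coprime. By the Chinese remainder theorem, the congruences
\[
m\equiv-1\pmod{\lambda_\ell},\qquad
m\equiv-(\lambda_j+1)\pmod{(\lambda_j+1)^2}\quad(1\le j\le\ell)
\]
define a residue class $\mathcal{C}$ modulo $M$.

Let $m\in\mathcal{C}\cap\N$. Since $\lambda_j$ divides $\lambda_\ell$, the
integer $m+\lambda_j+1$ is divisible by $\lambda_j$. It is also divisible by
$(\lambda_j+1)^2$, so $(\lambda_j,m)$ is admissible. Finally
$g\equiv1\pmod M$, hence $g^km\in\mathcal{C}$ for every $k\ge0$.
\end{proof}

The only external result that we use is the following one.

\begin{theorem}[Roth \cite{Roth}]\label{thm:Roth}
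Let $r_3(\ell)$ be the largest cardinality of a subset of $\{1,\dots,\ell\}$
which contains no non-constant three-term arithmetic progression. Then
$r_3(\ell)/\ell\to0$ as $\ell\to+\infty$.
\end{theorem}

We now have everything needed for the main result. The first theorem of the
introduction is the case $A=B$ and $q=2$.

\begin{theorem}\label{thm:main}
Let $q\ge2$ be an integer. There exist $c_q>0$, $N_q\in\N$ and a finite set
\[
\RR_q\subseteq\{r\in\N: r\ge q\}\cup\{1+1/\lambda:\lambda\in\N,\ \lambda\ge q\}
\]
such that, for all $A,B\subseteq\N$ and all $N\ge N_q$, at least one of the
following holds:
\begin{enumerate}
\item $\#\big(H(A,B)\cap[1,N]\big)\ge c_qN$;
\item for some $r\in\RR_q$, one of the sets $A\cap[1,N]$ and $B\cap[1,N]$
contains at least $c_qN$ geometric triples of ratio $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:Roth}, we can fix $\ell$ such that $4r_3(\ell)<\ell$. Let
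$\lambda_j$, $M$, $g$ and $\mathcal{C}$ be given by Lemma~\ref{lem:grid}, and
set
\[
\RR_q=\Big\{q^j,\ g^j,\ \lambda_j+1,\ 1+\frac1{\lambda_j}:\ 1\le j\le\ell\Big\}.
\]
This set has the announced form. For $m\in\mathcal{C}\cap\N$ and
$(j,k)\in G=\{1,\dots,\ell\}^2$, we define
\begin{align*}
u_1(j,k)&=\frac{g^km+1}{\lambda_j}, &
u_2(j,k)&=\frac{g^km}{\lambda_j+1},\\
u_3(j,k)&=\frac{\lambda_jg^km}{\lambda_j+1}, &
u_4(j,k)&=\lambda_j(g^km-1).
\end{align*}
These are positive integers by Lemmas~\ref{lem:identities} and~\ref{lem:grid}.
For fixed $k$, the sequence $u_4(\cdot,k)$ is geometric with ratio $q$, and so is
$u_1(\cdot,k)$ read backwards. For fixed $j$, the sequences $u_2(j,\cdot)$ and
$u_3(j,\cdot)$ are geometric with ratio $g$. In any of these $4\ell$ sequences,
three terms whose indices form a non-constant arithmetic progression make up a
geometric triple with ratio in $\RR_q$.

\smallskip
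We first claim that, for every $m\in\mathcal{C}\cap\N$, one of the following
situations occurs:
\begin{enumerate}[(a)]
\item for some $(j,k)\in G$, one of the five integers which define
$Z(\lambda_j,g^km)$ is a hole of $(A,B)$;
\item one of the sequences $u_1(\cdot,k)$, $u_2(j,\cdot)$ takes values in $A$,
or one of the sequences $u_3(j,\cdot)$, $u_4(\cdot,k)$ takes values in $B$, along
a non-constant three-term arithmetic progression of indices;
\item for some $(j,k)\in G$, we have $X(\lambda_j,g^km)\subseteq A$ or
$Y(\lambda_j,g^km)\subseteq B$.
\end{enumerate}
Indeed, suppose that (a) and (b) both fail, and consider the sets
\begin{align*}
E_i&=\{(j,k)\in G: u_i(j,k)\in A\}\quad\text{for }i=1,2,\\
E_i&=\{(j,k)\in G: u_i(j,k)\in B\}\quad\text{for }i=3,4.
\end{align*}
Since (b) fails, $E_1$ and $E_4$ have at most $r_3(\ell)$ points for each value
of $k$, while $E_2$ and $E_3$ have at most $r_3(\ell)$ points for each value of
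$j$. Hence
\[
\#(E_1\cup E_2\cup E_3\cup E_4)\le4\ell\,r_3(\ell)<\ell^2 ,
\]
and some $(j,k)\in G$ belongs to none of these sets. Since (a) fails,
Proposition~\ref{prop:local} applies to the admissible pair $(\lambda_j,g^km)$
and gives (c). This proves the claim.

\smallskip
It remains to count. The situations (a), (b) and (c) split into individual
cases, according to the indices involved and to the integer, sequence or triple
concerned. There are $5\ell^2$ cases in (a), at most $4\ell^3$ in (b) and
$2\ell^2$ in (c). Put
\[
K=4\ell^3+7\ell^2,\qquad C=\lambda_\ell g^\ell,\qquad N_q=CM,\qquad
c_q=\frac1{2CMK}.
\]
Let $N\ge N_q$. The class $\mathcal{C}$ contains at least
$\lfloor N/(CM)\rfloor\ge N/(2CM)$ integers $m$ in $[1,N/C]$. By the claim, one
and the same case occurs for at least $c_qN$ of them.

This case produces either a hole of $(A,B)$, or a geometric triple contained in
a prescribed one of the sets $A$ and $B$, whose ratio lies in $\RR_q$ and does
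not depend on $m$. By Lemma~\ref{lem:identities}, all the integers involved lie
in $[1,Cm]\subseteq[1,N]$, and each is a strictly increasing function of $m$.
Different values of $m$ thus give different holes, or triples with different
first terms. We get (1) if the case belongs to (a), and (2) otherwise.
\end{proof}

\section{Gaps and geometric triples}

In this section, we translate Theorem~\ref{thm:main} into statements on
densities.

\begin{notation}
For $A\subseteq\N$ and a rational number $r>1$, let
\[
G_r(A)=\{a\in\N:\{a,ar,ar^2\}\subseteq A\}.
\]
We write $c=c_2$ and $\RR=\RR_2$ for the constant and the set of ratios given by
Theorem~\ref{thm:main} with $q=2$.
\end{notation}

We begin with sets which have few holes. The next corollary applies in
particular when $H(A)$ is finite, and so it answers Question~\ref{Q2}.

\begin{corollary}\label{cor:fewholes}
Let $A\subseteq\N$.
\begin{enumerate}
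\item If $\overline{d}(H(A))<c$, then
$\underline{d}\big(\bigcup_{r\in\RR}G_r(A)\big)\ge c$.
\item If $\underline{d}(H(A))=0$, then $\overline{d}(G_r(A))>0$ for infinitely
many ratios $r$, each of which is an integer or has the form $1+1/\lambda$ with
$\lambda\in\N$.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:main} with $B=A$. Under the assumption of (1), its
first alternative fails for $q=2$ and every sufficiently large $N$. For each
such $N$, some set $G_r(A)$ with $r\in\RR$ has at least $cN$ elements in
$[1,N]$, which proves (1).

Under the assumption of (2), for every $q\ge2$, the first alternative fails for
infinitely many $N$. As $\RR_q$ is finite, a single $r\in\RR_q$ serves in the
second alternative for infinitely many $N$, and then
$\overline{d}(G_r(A))\ge c_q$. In lowest terms, the numerator of $r$ is at least
$q$. Since $q$ is arbitrary, we obtain infinitely many ratios.
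\end{proof}

In the other direction, a set with few geometric triples has many holes. The
version of Theorem~\ref{thm:main} for two sets gives a little more, with the
same constant.

\begin{corollary}\label{cor:manyholes}
Let $A\subseteq\N$ satisfy $\overline{d}(G_r(A))=0$ for every $r\in\RR$. This is
the case, for instance, if $A$ contains no geometric triple. Then, for all
$\alpha,\beta\in\N$,
\[
\underline{d}\big(\{n\in\N:\ \alpha n\notin A\text{ and }\beta(n+1)\notin A\}\big)
\ge c .
\]
In particular, $\underline{d}(H(A))\ge c$.
\end{corollary}

\begin{proof}
For $\gamma\in\N$, put $A_\gamma=\{n\in\N:\gamma n\in A\}$. If
$a\in G_r(A_\gamma)$, then $\gamma a\in G_r(A)$. Therefore $G_r(A_\gamma)$ has
density zero for every $r\in\RR$. For the pair $(A_\alpha,A_\beta)$ and $q=2$,
the second alternative of Theorem~\ref{thm:main} thus fails for every
sufficiently large $N$. We conclude that
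$\underline{d}(H(A_\alpha,A_\beta))\ge c$, which is the required inequality.
\end{proof}

Corollaries~\ref{cor:fewholes} and~\ref{cor:manyholes} together contain the
second theorem of the introduction.

\begin{remark}
In Corollary~\ref{cor:manyholes}, the lower density cannot be replaced by the
lower Banach density. Indeed, by \cite[Theorem 3.5]{BBHS}, there is a set which
contains arbitrarily long intervals and no geometric triple. Its holes do not
form a syndetic set.
\end{remark}

In the proof of Theorem~\ref{thm:main}, the only triples whose ratio is not an
integer are the triples $Y(\lambda,m)$. We do not know how to dispense with
them. This leaves the following cases of Question~\ref{Q1} as the next ones to
consider.

\begin{question}
Does every set whose gaps are eventually at most two contain a geometric triple
with integer ratio? Does it contain a geometric progression of length four?
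\end{question}

\begin{question}
Does every set whose gaps are eventually at most three contain a geometric
triple?
\end{question}

\begin{thebibliography}{99}

\bibitem{BBHS}
M.~Beiglb\"ock, V.~Bergelson, N.~Hindman and D.~Strauss,
\emph{Multiplicative structures in additively large sets},
J. Combin. Theory Ser. A \textbf{113} (2006), 1219--1242.

\bibitem{GKR}
D.~Glasscock, A.~Koutsogiannis and F.~K. Richter,
\emph{Multiplicative combinatorial properties of return time sets in minimal
dynamical systems},
Discrete Contin. Dyn. Syst. \textbf{39} (2019), 5891--5921.

\bibitem{He}
X.~He,
\emph{Geometric progression-free sequences with small gaps},
arXiv:1501.04121 (2015).

\bibitem{HB}
D.~R. Heath-Brown,
\emph{The divisor function at consecutive integers},
Mathematika \textbf{31} (1984), 141--149.

\bibitem{McNew}
N.~McNew,
\emph{Primitive and geometric-progression-free sets without large gaps},
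Acta Arith. \textbf{192} (2020), 95--104.

\bibitem{Patil}
B.~R. Patil,
\emph{Geometric progressions in syndetic sets},
Arch. Math. (Basel) \textbf{113} (2019), 157--168.

\bibitem{Rankin}
R.~A. Rankin,
\emph{Sets of integers containing not more than a given number of terms in
arithmetical progression},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{65} (1960/61), 332--344.

\bibitem{RT}
F.~K. Richter and J.~Ter\"av\"ainen,
\emph{Arbitrarily long geometric progressions in the shifted primes},
arXiv:2612.29402 (2026).

\bibitem{Roth}
K.~F. Roth,
\emph{On certain sets of integers},
J. London Math. Soc. \textbf{28} (1953), 104--109.

\end{thebibliography}

\end{document}
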